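\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,xspace,lmodern}
\usepackage{tikz}
\usetikzlibrary{fit}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\GC}{\textsc{Grundy Coloring}\xspace}
\newcommand{\wGC}{\textsc{Weak Grundy Coloring}\xspace}
\newcommand{\cGC}{\textsc{Connected Grundy Coloring}\xspace}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\fpt}{\mathsf{FPT}}
\newcommand{\wone}{\mathsf{W[1]}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title{Short hardness proofs for Grundy coloring and its variants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Grundy number measures the worst case of first-fit coloring on a graph. We give short new proofs of the two principal hardness theorems of Bonnet, Foucaud, Kim and Sikora on this invariant and its variants. The first states that, under the Exponential Time Hypothesis (ETH), neither \GC nor \wGC has an $O^*(2^{o(w\log w)})$-time algorithm on graphs with a feedback vertex set of size~$w$. The second states that \cGC is $\np$-complete for seven colors.

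Both new reductions also give more. The first excludes the running times $O^*(2^{o(w^2)})$ and $f(w)n^{o(w)}$. The second works for every fixed number $k\geq 6$ of colors.
\end{abstract}

\section{Introduction}

The \emph{first-fit} algorithm scans the vertices of a graph $G$ in a given order, and assigns to each one the least positive integer not used on its earlier neighbors. The colorings obtained in this way are the \emph{Grundy colorings} of $G$~\cite{CS79}. Equivalently, they are the proper colorings $\varphi$ such that
\begin{equation}\label{eq:grundy}
\text{each vertex $v$ has a neighbor of each of the colors $1,\ldots,\varphi(v)-1$.}
\end{equation}
(To obtain such a coloring by first-fit, sort the vertices by color.) A coloring that satisfies~\eqref{eq:grundy}, proper or not, is a \emph{weak Grundy coloring}~\cite{KS11}. An ordering is \emph{connected} if each of its prefixes induces a connected graph, and the output of first-fit on such an ordering is a \emph{connected Grundy coloring}~\cite{Ben14}.

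We write $\Gamma(G)$, $\Gamma'(G)$ and $\Gamma_c(G)$ for the largest color that occurs in a Grundy, weak Grundy and connected Grundy coloring of $G$. Clearly $\Gamma(G)\leq\Gamma'(G)$. The three decision problems are as follows.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\GC\ / \wGC\ / \cGC\\
\textbf{Input:} A graph $G$ and a number $k$ of colors.\\
\textbf{Question:} Is $\Gamma(G)$ / $\Gamma'(G)$ / $\Gamma_c(G)$ at least $k$?
\end{minipage}}

\paragraph{Previous results.}
\GC is polynomial for each fixed $k$~\cite{Zak06}. On graphs of treewidth $w$, the method of Telle and Proskurowski~\cite{TP97} solves both \GC and \wGC in time $O^*(2^{O(wk)})$, where $O^*$ hides polynomial factors. Benevides et al.~\cite{Ben14} proved that \cGC is $\np$-hard when $k$ is part of the input.

Bonnet, Foucaud, Kim and Sikora~\cite{BFKS} gave a series of algorithms and lower bounds for the three problems. Two of their theorems require long proofs, and these are the two that we revisit.
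\begin{enumerate}[(A)]
\item Under the ETH, neither \GC nor \wGC can be solved in time $O^*(2^{o(w\log w)})$ on graphs with a feedback vertex set of size at most $w$.
\item \cGC is $\np$-complete for $k=7$.
\end{enumerate}
Their proof of (A) splits the variables of a formula into groups and encodes the assignments of each group as permutations. These are tested by two layers of pruned binomial trees, with the help of a general lemma on such trees. Their proof of (B) uses a gadget on $33$ vertices, whose coloring and its consequences are worked out in seven claims.

Later, Aboulker, Bonnet, Kim and Sikora~\cite{ABKS} proved that \GC is $\wone$-hard for the parameter $k$. Belmonte, Kim, Lampis, Mitsou and Otachi~\cite{BKLMO} proved the same for treewidth, by a reduction with several types of gadgets that does not bound the feedback vertex set number. We know of no other proof of (A) or (B). The cases $k=4,5,6$ of \cGC were left open in~\cite{BFKS}; see also~\cite{SMRST}.

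\paragraph{Our results.}
We prove (A) in a stronger form (Theorem~\ref{thm:fvs}). Our graph is a single clique together with a forest. Each vertex of the clique checks many clauses at once, by the pigeonhole principle. There is no encoding of assignments and no lemma on pruned trees, and one argument covers both problems. We start from the standard form of the ETH in terms of the number of clauses, which~\cite{BFKS} uses for another theorem but does not need for (A). Under the ETH, Theorem~\ref{thm:fvs} also answers two questions of~\cite{BFKS}: \GC is not in $\fpt$ for the feedback vertex set number, and the running time $O^*(2^{O(wk)})$ cannot be lowered to $O^*(2^{o(wk)})$.

We prove (B) for every fixed $k\geq 6$ (Theorem~\ref{thm:connected}). The large gadget is replaced by a clique and four vertices with almost the same neighborhood. A single remark on such vertices determines their colors, and this removes the case analysis.

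Several ingredients are borrowed. Testing the color of a vertex by placing it inside a binomial tree comes from~\cite{BFKS}. So does the outline of our second reduction: a pendant triangle fixes the starting point, and a chain of vertices, one per constraint, is barred from the colors $1$, $2$ and $3$. Attached binomial trees are the ``supports'' of~\cite{BKLMO}, and the ``propagators'' of that paper also use a vertex whose neighbors must all get different colors. A clique serves as a conjunction in the reduction for the rooted problem in~\cite{ABKS}. Our remark on similar neighborhoods extends the known fact that non-adjacent twins receive the same color (see~\cite{ABKS}).

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} lists the few facts that we need. The two reductions are in Section~\ref{sec:negative} and can be read independently. Section~\ref{sec:conclusion} contains some open questions.

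\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and sets.}
Graphs are finite and simple, and $[p]=\{1,\ldots,p\}$. A set $Q$ of vertices is a \emph{feedback vertex set} of $G$ if $G-Q$ is a forest. In that case $G$ has treewidth at most $|Q|+1$.

\paragraph{Computational complexity.}
We use two classical results, and no other result from the literature.
\begin{itemize}
\item If \textsc{3-SAT} on formulas with $m$ clauses can be solved in time $2^{o(m)}$, then the ETH fails~\cite{IPZ01}.
\item \textsc{Set Splitting} is $\np$-complete~\cite[Problem SP4]{GJ79}. Given subsets $S_1,\ldots,S_m$ of a finite set $X$, this problem asks for a \emph{splitting}, that is, a map $X\to\{1,2\}$ that takes both values on every $S_j$.
\end{itemize}

\paragraph{Grundy coloring.}
Counting the neighbors required by~\eqref{eq:grundy} gives the first observation. It applies to all three kinds of colorings.

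\begin{observation}\label{obs:deg}
In a weak Grundy coloring, a vertex of degree $d$ has color at most $d+1$. If one of its neighbors has a larger color, then it has color at most $d$.
\end{observation}

The second observation holds because first-fit can always be continued on the remaining vertices.

\begin{observation}\label{obs:extend}
A Grundy coloring of an induced subgraph of $G$ extends to a Grundy coloring of $G$. If $G$ is connected, the same is true for connected Grundy colorings.
\end{observation}

\paragraph{Binomial trees.}
The \emph{binomial tree} $T_i$ consists of a root joined to the roots of disjoint copies of $T_1,\ldots,T_{i-1}$. Thus $T_1$ is a single vertex, and $T_i$ has $2^{i-1}$ vertices. Its \emph{canonical coloring} gives color $i$ to the root and is canonical on each of these copies; it is a Grundy coloring. To \emph{attach} $T_i$ to a vertex $v$ is to add a new copy of $T_i$ and to join its root to $v$. All vertices of the copy then have degree at most $i$.

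\section{Negative results}\label{sec:negative}

\subsection{Lower bounds for graphs with a small feedback vertex set}

\begin{theorem}\label{thm:fvs}
Assume the ETH. On $n$-vertex graphs given with a feedback vertex set of size $w$, neither \GC nor \wGC can be solved
\begin{enumerate}[(i)]
\item in time $O^*(2^{o(w^2)})$, even when $k\leq 4w+1$;
\item in time $f(w)n^{o(w)}$, for any computable function $f$.
\end{enumerate}
In particular, neither can be solved in time $O^*(2^{o(w\log w)})$.
\end{theorem}

\begin{proof}
Take a \textsc{3-SAT} formula with $m$ clauses and an integer $w\geq 2$, and set
\[
L=\lceil m/w\rceil, \qquad k=3L+1+w.
\]
By repeating literals and clauses, we may assume that the clauses are $C_{h,j}$ for $h\in[w]$ and $j\in[L]$, each with exactly three occurrences of literals.

The graph $G$ has a clique $Q=\{q_1,\ldots,q_w\}$ and one vertex $x$ for each variable $x$ of the formula. Each of these vertices receives a pendant leaf. For each occurrence of a variable $x$ in a clause $C_{h,j}$, we build an \emph{arm} as follows. Let $b=1$ if the occurrence is positive, and $b=2$ if it is negative.
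\begin{itemize}
\item Add a path $u_b,u_{b+1},\ldots,u_{3j+1}$, where $u_b=x$ and the other vertices are new.
\item Join its \emph{tip} $u_{3j+1}$ to $q_h$.
\item Attach $T_1,\ldots,T_{i-2}$ to each new vertex $u_i$ of the path, so that $u_i$ has degree $i$.
\end{itemize}
Then $G-Q$ is a forest. The vertex $q_h$ has $3L+1$ neighbors outside $Q$, which we call its \emph{outer} neighbors: one leaf, and three tips of degree $3j+1$ for each $j\in[L]$. A new vertex $u_i$ and its trees account for $2^{i-2}$ vertices, so an arm of $C_{h,j}$ has fewer than $8^j$ new vertices. Hence $G$ has $n=O(w8^L)$ vertices, and it can be built in time polynomial in $n$.

\begin{claim}\label{cl:fvs-yes}
If the formula is satisfiable, then $\Gamma(G)\geq k$.
\end{claim}

\begin{proof}
Fix a satisfying assignment. Give color $1$ to each true variable. Give color $2$ to each false variable, and color $1$ to its leaf.

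In each clause $C_{h,j}$, select a true occurrence. On its arm, $u_b$ already has color $b$. Give color $i$ to each further $u_i$, and color the attached trees canonically. Give the other two tips of the clause the colors $3j-1$ and $3j$. For such a tip, of color $c$, color its trees $T_1,\ldots,T_{c-1}$ canonically and color no other new vertex of its arm. (No tip is adjacent to a variable.)

Finally, give color $1$ to the leaf of $q_h$. The outer neighbors of $q_h$ now carry the colors $1,\ldots,3L+1$, and we give $q_h$ the color $3L+1+h$. This is a Grundy coloring of an induced subgraph in which $q_w$ has color $k$. We conclude by Observation~\ref{obs:extend}.
\end{proof}

\begin{claim}\label{cl:fvs-no}
If $\Gamma'(G)\geq k$, then the formula is satisfiable.
\end{claim}

\begin{proof}
Consider a weak Grundy coloring that uses color $k$. All upper bounds on colors below come from Observation~\ref{obs:deg}. A variable has color at most $4$, as its neighbors have degree at most $3$. Every other vertex outside $Q$ has degree at most $3L+1$, hence color at most $3L+2<k$. So color $k$ is on a vertex of $Q$. This vertex cannot get the $w-1$ colors $3L+2,\ldots,k-1$ from its outer neighbors, so they are on the other $w-1$ vertices of $Q$.

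Thus all colors on $Q$ exceed $3L+1$. It follows that the $3L+1$ outer neighbors of each $q_h$ carry the colors $1,\ldots,3L+1$, once each, and that the color of each is at most its degree. Fix $j\in[L]$. The leaf of $q_h$ and the tips of $C_{h,1},\ldots,C_{h,j}$ are $3j+1$ vertices with distinct colors in $[3j+1]$. One of them therefore has color $3j+1$, and by the degree bound it is a tip of $C_{h,j}$.

We walk down the arm of this tip. If $i>b$ and $u_i$ has color $i$, then $u_i$ needs a neighbor of color $i-1$. This neighbor is not the previous vertex of the walk ($q_h$ in the case of the tip), whose color is larger. Nor is it the root of an attached tree, whose degree is at most $i-2$. So $u_{i-1}$ has color $i-1$. In the end, the variable $u_b$ has color $b$. Hence, setting to true exactly the variables of color $1$ satisfies every clause.
\end{proof}

Since $\Gamma(G)\leq\Gamma'(G)$, the instance $(G,k)$ of either problem is equivalent to the formula. It remains to choose $w$, for $m$ large.

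For (i), take $w=\lceil\sqrt m\rceil$. Then $L\leq w$, so $k\leq 4w+1$ and $n=2^{O(\sqrt m)}$. An algorithm running in time $2^{o(w^2)}n^{O(1)}$ would decide the formula in time $2^{o(m)}$.

For (ii), take the largest $w\leq\sqrt m$ for which a fixed program computing $f(w)$ halts within $m$ steps with a value at most $m$. Then $w$ tends to infinity with $m$, and $n=2^{O(m/w)}$. Building $G$ and running an $f(w)n^{o(w)}$-time algorithm would again take time $2^{o(m)}$.
\end{proof}

\subsection{\cGC is NP-complete for every $k\geq 6$}

\begin{theorem}\label{thm:connected}
For every fixed $k\geq 6$, and in particular for $k=7$, deciding whether $\Gamma_c(G)\geq k$ is $\np$-complete.
\end{theorem}

\begin{proof}
A connected ordering is a certificate, so the problem is in $\np$. We reduce from \textsc{Set Splitting}. Let $S_1,\ldots,S_m\subseteq X$ be an instance, with $m\geq 1$.

The \emph{main} vertices of $G$ are four \emph{hubs} $z_1,\ldots,z_4$, a set $K$ of $k-4$ vertices, the \emph{gates} $g_1,\ldots,g_m$, vertices $c_1,\ldots,c_m$ for the sets, the elements of $X$, and two further vertices $u$ and $g_0$. The edges between main vertices are the following.
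\begin{itemize}
\item $K$ is a clique, and each hub is adjacent to all of $K\cup\{g_1,\ldots,g_m\}$.
\item $u$ is adjacent to $z_4$, and $c_j$ is adjacent to $g_j$ for each $j\in[m]$.
\end{itemize}
All remaining vertices have degree $2$ and are called \emph{thin}. A \emph{short path} between two main vertices has one new inner vertex, and a \emph{long path} has two. A \emph{link} consists of a short path and a long path with the same ends. We add (see Figure~\ref{fig:connected}):
\begin{itemize}
\item two thin vertices $s,s'$ that form a triangle with $u$;
\item a short path from $u$ to $g_0$, and one from $x$ to $c_j$ whenever $x\in S_j$;
\item links from $g_0$ to each $x\in X$, from $g_{j-1}$ to $g_j$ for each $j\in[m]$, and from $g_m$ to each of $z_2,z_3,z_4$.
\end{itemize}
The graph $G$ is connected and can be built in polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
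  v/.style={draw,circle,fill=white,inner sep=0pt,minimum size=17pt},
  link/.style={double,double distance=2pt},
  box/.style={draw,rounded corners,inner sep=4pt}]
\node[v] (s) at (-1.1,0.5) {$s$};
\node[v] (t) at (-1.1,-0.5) {$s'$};
\node[v] (u) at (0,0) {$u$};
\node[v] (g0) at (2,0) {$g_0$};
\foreach \i/\p in {1/4,2/6,3/8}{
  \node[v] (g\i) at (\p,0) {$g_{\i}$};
  \node[v] (c\i) at (\p,-1.2) {$c_{\i}$};
  \node[v] (x\i) at (\p,-2.5) {$x_{\i}$};
  \draw (g\i) -- (c\i);
}
\foreach \i/\p in {4/5,3/6,2/7,1/8}{
  \node[v] (z\i) at (\p,2.2) {$z_{\i}$};
}
\node[box,fit=(z4)(z1)] (Z) {};
\node[box,fit=(g1)(g3)] (B) {};
\node[box,minimum size=25pt] (K) at (10,2.2) {$K$};
\draw[line width=2.5pt] (Z.east) -- (K.west);
\draw[line width=2.5pt] ([xshift=6pt]Z.south west) -- ([xshift=15pt]B.north west);
\draw (u) -- (s) -- (t) -- (u);
\draw (u) to[bend left=20] (z4);
\draw[dashed] (u) -- (g0);
\foreach \a/\b in {1/1,2/1,1/2,2/2,3/2,2/3,3/3}{\draw[dashed] (x\a) -- (c\b);}
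\foreach \a/\b in {g0/g1,g1/g2,g2/g3,g3/z2,g3/z3,g3/z4,g0/x1}{\draw[link] (\a) -- (\b);}
\draw[link,rounded corners] (g0) -- (2,-3.2) -| (x2);
\draw[link,rounded corners] (g0) -- (1.5,-0.8) -- (1.5,-3.5) -| (x3);
\end{tikzpicture}
\caption{The graph $G$ for the sets $\{x_1,x_2\}$, $\{x_1,x_2,x_3\}$ and $\{x_2,x_3\}$. Dashed lines are short paths, double lines are links, and a bold line stands for all edges between two boxes.}
\label{fig:connected}
\end{figure}

\begin{claim}\label{cl:conn-yes}
If there is a splitting $\psi$, then $\Gamma_c(G)\geq k$.
\end{claim}

\begin{proof}
Suppose that one end of a short or long path has color at least $2$, and that the rest of the path is uncolored. To \emph{follow} the path is to color its inner vertices in order, starting next to the colored end. The other end then has a neighbor of color $1$ if the path is short, and of color $2$ if it is long. We run first-fit in the following connected order.
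\begin{enumerate}
\item Color $s,s',u$ with $1,2,3$. Follow the short path to $g_0$, and color $g_0$ with $2$.
\item For each $x\in X$, follow the long path from $g_0$ if $\psi(x)=1$ and the short one otherwise. Then color $x$ with $\psi(x)$.
\item Color the inner vertex of each path from an element $x$ to a vertex $c_j$; it gets $3-\psi(x)$. Then color every $c_j$; it gets $3$, since $\psi$ takes both values on $S_j$.
\item For $j=1,\ldots,m$, follow both paths from $g_{j-1}$ to $g_j$, and color $g_j$ with $4$.
\item From $g_m$, follow the short path to $z_2$ and both paths to each of $z_3$ and $z_4$. Then color $z_1,z_2,z_3,z_4$; they get $1,2,3,5$.
\item Color the $k-4$ vertices of $K$; they get $4,6,\ldots,k$.
\end{enumerate}
We conclude by Observation~\ref{obs:extend}.
\end{proof}

For the converse, fix a connected ordering whose first-fit coloring $\varphi$ uses color $k$. Say that $y$ \emph{supplies} the color $\varphi(y)$ to $v$ if $y$ is an earlier neighbor of $v$ and $\varphi(y)<\varphi(v)$. Every color below $\varphi(v)$ is supplied to $v$. We record three facts.
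\begin{enumerate}[(a)]
\item \emph{Thin vertices supply only the colors $1$ and $2$.} This is Observation~\ref{obs:deg}.
\item \emph{No color above $3$ is supplied by $c_j$ to $g_j$, or by $u$ to $z_4$.} Otherwise the supplier, whose other neighbors are all thin, could not itself be supplied with color $3$.
\item \emph{If $z,z'$ are hubs with $\varphi(z)<\varphi(z')$, then $\varphi(z)$ is supplied to $z'$ by a thin vertex or by $u$. In particular, $\varphi(z)\leq 3$.} Indeed, all other neighbors of $z'$ are adjacent to $z$, so they do not have color $\varphi(z)$. The bound follows from (a) and (b).
\end{enumerate}

\begin{claim}\label{cl:hubs}
We have $\varphi(z_1)=1$, $\{\varphi(z_2),\varphi(z_3)\}=\{2,3\}$, $\varphi(z_4)\geq 4$ and $\varphi(u)=3$.
\end{claim}

\begin{proof}
Take an edge whose ends have colors $k-1$ and $k$. Both colors are at least $5$. So each end is a main vertex and, by (a), has two main neighbors; it is thus a hub, a gate or a vertex of $K$. If one end were a gate, the other would be a hub of color at least $5$. By (a) and (b), color $4$ would be supplied to this gate by another hub, contradicting (c).

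As the hubs are pairwise non-adjacent, one end lies in $K$. This vertex has degree $k-1$, and it sees $k-1$ colors: $1,\ldots,k-2$ and the color of the other end. Hence the four hubs have distinct colors, and by (c) the three smallest are $1,2,3$. The hub $z_1$ is adjacent neither to $u$ nor to a thin vertex, so by (c) it has the smallest color. By (c) and (a), color $3$ is supplied by $u$ to the hub of largest color, which is therefore $z_4$.
\end{proof}

\begin{claim}\label{cl:sets}
Every vertex $c_j$ has color $3$.
\end{claim}

\begin{proof}
Since $\varphi(u)=3$, two of the three thin neighbors of $u$ precede it, and one of these is $s$ or $s'$. The vertices preceding $u$ induce a connected graph, and $\{s,s'\}$ is a component of $G-u$. So the ordering starts at $s$ or $s'$. The two ends of a link separate its inner vertices from this starting point, so connectivity gives:
\begin{equation}\label{eq:link}
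\text{if an inner vertex of a link precedes one end, then so does the other end.}
\end{equation}
By (c) and Claim~\ref{cl:hubs}, color $1$ is supplied to each of $z_2,z_3,z_4$ by a thin vertex, which lies on its link to $g_m$. By~\eqref{eq:link}, the following statement holds for $j=m$:
\begin{equation}\label{eq:order}
\text{$g_j$ precedes $z_2,z_3,z_4$ and all $g_i$ with $i>j$.}
\end{equation}
Suppose that~\eqref{eq:order} holds for some $j\geq 1$. The gate $g_j$ is adjacent to hubs of colors $1,2,3$, so $\varphi(g_j)\geq 4$, and it is supplied with colors $2$ and $3$. Neither comes from a hub, since $z_1$ has color $1$ and the other hubs come later. By (a), color $3$ comes from $c_j$. Color $2$ then comes from an inner vertex of a link, whose other end precedes $g_j$ by~\eqref{eq:link}. By~\eqref{eq:order}, this end can only be $g_{j-1}$. So~\eqref{eq:order} holds for $j-1$, and the claim follows by downward induction.
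\end{proof}

Since $\varphi(g_j)\geq 4$, each $c_j$ gets its colors $1$ and $2$ from thin neighbors. The other neighbor of the thin vertex of color $1$ is an element of $S_j$ whose color is not $1$. The other neighbor of the thin vertex of color $2$ is an element of $S_j$ whose color is $1$, by~\eqref{eq:grundy}. Mapping the elements of color $1$ to $1$, and all other elements to $2$, is therefore a splitting. Together with Claim~\ref{cl:conn-yes}, this proves the theorem.
\end{proof}

\section{Concluding remarks and questions}\label{sec:conclusion}

Theorem~\ref{thm:fvs} rules out an $\fpt$ algorithm for the feedback vertex set number under the ETH, but it does not establish $\wone$-hardness. Is there a comparably short reduction from \textsc{Clique}?

In Theorem~\ref{thm:connected}, the assumption $k\geq 6$ keeps the two largest colors away from the gates. Our argument does not settle \cGC for $k=4$ and $k=5$. These are the only remaining values, since a connected graph satisfies $\Gamma_c(G)\leq 2$ exactly when it is bipartite~\cite{Ben14}. Our hubs also have unbounded degree, and it would be interesting to know whether the problem is hard on graphs of bounded degree.

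\end{document}
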